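# Optimal test clocks in quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test clock allows evolution in proper time to be described in quantum cosmology, but a clock of small energy blurs the observables referred to it. The best compromise is determined here, over all states whose clock energy is non-negative with mean at most $\epsilon$, for a flat universe containing a massless scalar field of large momentum $p_\phi$. Away from the bounce, the least root-mean-square error in the volume is asymptotically $1.376\,\hbar|\dot V|/\epsilon$, in both the conventional and the loop quantization. (A reflecting boundary condition in the conventional scheme lowers the constant to $0.396$.) In the conventional scheme, the resulting relative error is of the order of the square of the best one known previously. At the bounce of the loop theory, the relative error is small if and only if $\epsilon$ is large compared with the Planck energy. It falls as $\epsilon^{-2}$ and then reaches a floor, proportional to $p_\phi^{-2/3}$, which no clock of non-negative energy can pass. The loop results are derived from the exact difference operator.

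## I. INTRODUCTION

Physical states of a generally covariant system are annihilated by its Hamiltonian, so change has to be described by reference to a clock that belongs to the system [1,2]. Several proposals tie this clock to proper time, using either dust [3,4] or a degree of freedom carried by an observer [5–7]. In Lawrie's version [5], a small 'test clock' fixes the origin of the observer's proper time $\tau$, and Dirac observables obey ordinary Heisenberg equations in $\tau$. The clock must be light enough to leave the universe undisturbed, but a light clock fixes the origin poorly. Lawrie used Gaussian states to show that the two requirements can be reconciled. In this paper we determine how well they can be reconciled by any state.

Section II explains what the earlier analysis leaves open and defines the resolution that we optimize. Section III treats the conventional quantization. The optimum, given in (3.8), improves on the Gaussian compromise by some 34 orders of magnitude in Lawrie's numerical example.

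Section IV treats the loop quantization. The same law holds away from the bounce, as stated in (4.14). At the bounce there are three regimes, given in (4.21)–(4.23). In the last of these, the gravitational effect of the clock puts an end to any further improvement. Section V compares these results with other work.

## II. TEST CLOCKS AND THEIR RESOLUTION

The model of [5] has the constraint
$$H_0+h=0,\qquad H_0=-6\pi G\,vp_v^2+\frac{p_\phi^2}{2v},\tag{2.1}$$
where $v$ is the volume and $h$ is the energy of the clock. On physical states $h=-H_0$, and the volume at proper time $\tau$ is the Dirac observable $\hat V(\tau)=e^{-ih\tau/\hbar}\hat Ve^{ih\tau/\hbar}$. The momentum $p_\phi$ commutes with $h$ and $\hat V$, and as in [5] we give it a definite positive value. We write
$$\alpha^2=12\pi G\hbar^2,\qquad \sigma=\frac{p_\phi}{2\alpha},\qquad E_\phi=\frac{p_\phi^2}{2V},\qquad a=\frac{\hbar}{\epsilon T}.\tag{2.2}$$
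Here $T$ is the time that the classical universe, without a clock, takes to expand from its singularity or bounce to the volume $V$. A macroscopic universe has $\sigma\gg1$.

Three features of the existing analysis motivate what follows.

1. In the conventional scheme, Lawrie takes states that are Gaussian in $\ln h$, with a width parameter $\Delta$. He finds $(\delta V/V)^2\approx\alpha^2/2\Delta+\Delta E_\phi/\epsilon^2V$, whose minimum is $\delta V/V\approx a^{1/2}$. This is an optimum only within that family.

2. In the loop scheme, his Gaussian estimates are large multiples of $a$ at late times, and of $(\epsilon_{\rm P}/\epsilon)^2$ at the bounce, where $\epsilon_{\rm P}$ is of the order of the Planck energy. They use the leading term of a formal expansion of the eigenfunctions, which omits the clock's effect on the geometry.

3. Trial states cannot establish a limit on resolution. Uncertainty relations for time observables do not directly supply one either. The rate of change of the volume is an operator that takes both signs, depends on $h$, and vanishes at the bounce.

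Call a normalized state *admissible* if its clock energy is non-negative with probability one. We define
$$R(V,\epsilon)=\inf\left\{\|(\hat V(\tau)-V)\psi\|\;:\;\psi\text{ admissible},\ \langle h\rangle\le\epsilon\right\}.\tag{2.3}$$
This quantity is independent of $\tau$, and it counts both the dispersion of the volume and any bias in its mean. Mixed states do no better, because the joint numerical range of two Hermitian forms is convex (the Toeplitz–Hausdorff theorem).

We use one known inequality, due to Brunetti and Fredenhagen [8]. If $F\in H^1(0,\infty)$ is normalized, possibly vector-valued, and $F(0)=0$, then
$$\|F'\|\int_0^\infty x|F|^2dx\ \ge\ \kappa:=2(z_1/3)^{3/2}=1.376\ldots,\tag{2.4}$$
where $-z_1=-2.338\ldots$ is the first zero of the Airy function. Equality holds for $F\propto{\rm Ai}(\ell x-z_1)$ with any $\ell>0$. The inequality follows by optimizing $\ell$ in $-\ell^{-2}\partial_x^2+\ell x\ge z_1$.

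Without the condition $F(0)=0$, the same argument uses the first zero $-z_1'=-1.0188\ldots$ of ${\rm Ai}'$. The sharp constant is then $\kappa'=2(z_1'/3)^{3/2}=0.3958\ldots$ (compare [9]).

Throughout, limits are taken along an arbitrary sequence of parameter values, and $c$ denotes constants that are uniform along the sequence.

## III. CONVENTIONAL QUANTIZATION

### A. Physical Hilbert space

At fixed $p_\phi$, the physical Hilbert space of [5] is $L^2((0,\infty),dh)$, so every state is admissible. The Dirac observables are
$$\hat V=-\tfrac12\left(\alpha^2\partial_hh\partial_h+p_\phi^2/h\right),\qquad \hat Y=i\hbar\left(h\partial_h+\tfrac12\right),\qquad \hat V(\tau)=\hat V-\frac{\alpha^2\tau}{\hbar^2}\hat Y+\frac{\alpha^2\tau^2}{2\hbar^2}h.\tag{3.1}$$
Without the clock, the classical solution is $V=\dot VT$, with $\dot V=\alpha p_\phi/\hbar$. Put
$$h=\epsilon x,\qquad s=2\sigma,\qquad b=\epsilon/E_\phi,\qquad \lambda(x)=(1+bx)^{1/2},$$
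and note that $ab=1/\sigma$. Then
$$\hat V-V=\frac{\hbar\dot V}{\epsilon}A,\qquad A=-\frac1{2s}\left(\partial_xx\partial_x+\frac{s^2\lambda^2}{x}\right).\tag{3.2}$$
We have to minimize $\|A\psi\|$ subject to $\langle x\rangle\le1$, in the limit $\sigma\to\infty$, $b\to0$.

The domain matters. The solutions $x^{\pm is}$ of $\hat V\psi=0$ show that $x=0$ is a limit-circle endpoint and $x=\infty$ a limit-point endpoint. The closure of $\hat V$ on $C_c^\infty(0,\infty)$ therefore has the boundary conditions $\psi,\,x\psi'\to0$ at $x=0$. Its domain contains Lawrie's states. Each self-adjoint extension also admits functions that behave as $\cos(s\ln x+\theta)$, for one fixed $\theta$. We treat both choices.

### B. A bound for arbitrary states

Take any sequence of normalized states with $\langle x\rangle\le1$ and $\|A\psi\|\to\Lambda<\infty$. Define
$$f=A\psi,\qquad \zeta=x\psi'/s,\qquad e=|\zeta|^2+\lambda^2|\psi|^2.$$
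Then $\psi'=s\zeta/x$ and $\zeta'=-s\lambda^2\psi/x-2f$. These equations give
$$e'=-4\,{\rm Re}\,\bar\zeta f+b|\psi|^2\tag{3.3}$$
and, for real $g\in C_c^\infty(0,\infty)$,
$$\int g\left(|\zeta|^2-\lambda^2|\psi|^2\right)dx=\frac1{2s^2}\int\big(x(xg)'\big)'|\psi|^2dx+\frac2s\int xg\,{\rm Re}\,\bar\psi f\,dx.\tag{3.4}$$

By (3.4), $e$ is bounded in $L^1(1,2)$. By (3.3), $|(\sqrt e)'|\le2|f|+b|\psi|/2$, which is bounded in $L^2$. Hence $\sqrt e$ is bounded and equicontinuous on every interval $[0,L]$. Along a subsequence, $e$ converges uniformly on these intervals to a function that we call $2\rho$.

The right side of (3.4) tends to zero, so $|\zeta|^2$ and $|\psi|^2$ both converge weakly to $\rho$ on each $[0,L]$. The condition $\langle x\rangle\le1$ prevents probability from escaping to infinity. Thus $\int\rho=1$ and $\int x\rho\le1$.

Multiplying (3.3) by $g$, integrating and applying the Schwarz inequality, we obtain
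$$\left|\int g'\rho\,dx\right|\le2\Lambda\left(\int g^2\rho\,dx\right)^{1/2}.\tag{3.5}$$
By the Riesz representation theorem, $\rho'=2\sqrt\rho\,G$ for some $G$ with $\|G\|\le\Lambda$. Differentiating $\sqrt{\rho+\eta}$ and letting $\eta\downarrow0$ shows that $\sqrt\rho\in H^1(0,\infty)$ and $\|(\sqrt\rho)'\|\le\Lambda$.

It follows that $\Lambda\ge\kappa'$ for every choice of domain. For the closure of $\hat V$ we have $e(0)=0$, hence $\rho(0)=0$, and (2.4) gives $\Lambda\ge\kappa$.

### C. Viability of the test clock

Choose a phase $S$ with $S'=s\lambda/x$. Direct differentiation gives
$$A\,e^{iS}F=e^{iS}\left[-i\left(\lambda F'+\tfrac12\lambda'F\right)-\frac{(xF')'}{2s}\right].\tag{3.6}$$
Let $F$ be the normalized extremal of (2.4), scaled so that $\langle x\rangle=1$. The state
$$\psi=e^{iS}F\tag{3.7}$$
belongs to the domain of the closure, and $\|A\psi\|=\kappa+O(b+\sigma^{-1})$.

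For a self-adjoint extension, take instead $\psi=\sqrt2F\cos S$, with $F\propto{\rm Ai}(\ell x-z_1')$, and fix the constant in $S$ to meet the boundary condition. By the real part of (3.6) and the Riemann–Lebesgue lemma, the norm of $\psi$, its mean energy and $\|A\psi\|$ tend to $\|F\|$, $\int xF^2$ and $\|F'\|$. Choosing $\int xF^2$ just below 1 brings $\|A\psi\|$ arbitrarily close to $\kappa'$. Both lower bounds are therefore sharp.

*As $\sigma\to\infty$ and $\epsilon/E_\phi\to0$,*
$$R(V,\epsilon)=[\kappa+o(1)]\,\frac{\hbar\dot V}{\epsilon},\qquad\text{that is,}\qquad \frac RV=[\kappa+o(1)]\,a,\tag{3.8}$$
*for the closure of $\hat V$. For any self-adjoint extension, the same holds with $\kappa'$ in place of $\kappa$.*

The states that attain $\kappa'$ above superpose an expanding and a contracting universe. The state (3.7) describes only an expanding one, since
$$\|(\hat Y+\hbar s)\psi\|=\hbar s\,O(b+\sigma^{-1}).$$
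Its expansion rate is thus sharp as well. Inserting this estimate in (3.1), we find that for $\tau/T$ in any fixed interval
$$V^{-1}\|(\hat V(\tau)-V-\dot V\tau)\psi\|\le[\kappa+o(1)]\,a+O(b).\tag{3.9}$$

Lawrie's example has $V=10^{80}\,{\rm m^3}$, $E_\phi/V=10^{-9}\,{\rm J\,m^{-3}}$ and $\epsilon=10^{17}\,{\rm J}$. These values give $a\approx8\times10^{-69}$, $b=10^{-54}$ and $\sigma\approx1.3\times10^{122}$. His best state has $\delta V/V\approx9\times10^{-35}$. The optimum (3.8) is $1.1\times10^{-68}$, and by (3.9) the error remains of order $10^{-54}$ or less over a Hubble time. The improvement comes from the phase $S$, which compensates for the different expansion rates associated with different clock energies.

## IV. LOOP QUANTUM COSMOLOGY WITH A TEST CLOCK

### A. Dirac observables

The polymer model of [5] has volume labels $\nu=4n$, and its wavefunctions vanish at $n=0$. The sectors $n>0$ and $n<0$ are identical and decoupled, so we work in $\ell^2(\{1,2,\ldots\})$. Let $N$ be multiplication by $n$, and write $n_\pm=n\pm\frac12$. Lawrie's operators are then
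$$\hat V=\frac{v_0}{\sigma}N,\qquad h=\epsilon_{\rm P}\left(K-\frac{\sigma^2}N\right),\qquad (K\xi)(n)=\tfrac14\left[2n\xi(n)-n_+\xi(n+1)-n_-\xi(n-1)\right].\tag{4.1}$$
Here $v_0$ is the classical bounce volume in the absence of the clock, and $\epsilon_{\rm P}=\hbar/\tau_{\rm P}\approx1.6\times10^{10}\,{\rm J}$. The classical solution is $V=v_0(1+T^2/\tau_{\rm P}^2)^{1/2}$.

As in [5], $\hat V$ acts on a space containing both signs of $h$, and the restriction on the clock's energy is imposed on states. In the derivations we set $\epsilon_{\rm P}=\hbar=1$.

A Jacobi matrix with off-diagonal entries $a_n$ is essentially self-adjoint on finite sequences if $\sum|a_n|^{-1}=\infty$. This is Carleman's criterion [10], and it applies to $h$ (see [11] for related operators of loop cosmology). The domain $D(N)$ is contained in $D(h)$. It is preserved by $e^{-ih\tau}$, as follows from Gronwall's lemma and the bound $\|[h,N_L]\xi\|\le c\|N_L\xi\|$, where $N_L=\min(N,L)$.

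We need two exact inequalities. First,
$$\langle N-K\rangle=\tfrac14\sum_{n\ge0}n_+|\xi(n+1)+\xi(n)|^2\ge0,\qquad n-\sigma^2/n\le2(n-\sigma),$$
and therefore
$$\langle h\rangle\le2\langle N-\sigma\rangle.\tag{4.2}$$
Here $\langle X\rangle=\langle\xi,X\xi\rangle$, whether or not $\xi$ is normalized.

Second, let $(U\xi)(n)=n_+\xi(n+1)$. Then $K=N/2-(U+U^\dagger)/4$ and $[h,N]=-(U-U^\dagger)/4$. Also $\|U\xi\|^2+\|U^\dagger\xi\|^2\le2\|N\xi\|^2+\frac12\|\xi\|^2$. The parallelogram law gives
$$\|[h,N]\xi\|^2\le{\rm Re}\langle N\xi,K\xi\rangle-\|K\xi\|^2+\tfrac1{16}\|\xi\|^2.$$
For any $n_0\ge\sigma$, put $W=\sigma^2/n_0$. We use $K=h+\sigma^2/N$ together with
$$\|K\xi\|^2\ge2W\langle K\rangle-W^2\|\xi\|^2,\qquad \frac1n\ge\frac1{n_0}-\frac{n-n_0}{n_0^2}.$$
The result is
$$\|[h,N]\xi\|^2\le\left(\sigma^2-W^2+\tfrac1{16}\right)\|\xi\|^2+n_0|\langle h\rangle|+\|(N-n_0)\xi\|\,\|h\xi\|+\frac{2\sigma^4}{n_0^3}|\langle N-n_0\rangle|.\tag{4.3}$$

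### B. Reduction to an ideal clock

Choose scales $\delta$ and $\omega$, and set
$$A=\frac{N-n_0}\delta,\qquad B=\frac h\omega,\qquad C=i[B,A],\qquad \|\xi\|_*=\|\xi\|+\|A\xi\|+\|B\xi\|.$$
We compare this system with an ideal clock. Its Hilbert space $\mathcal K$ is one or two copies of $L^2(\mathbb R,dt)$, and its energy is $E=-i\partial_t$. The counterpart $A_\infty$ of $A$ will be one of
$${\rm diag}(t,-t),\qquad \sqrt{1+t^2}-1,\qquad \tfrac12(t^2+\gamma E)\quad(\gamma=0\text{ or }1).$$
A normalized $\varphi\in\mathcal K$ is admissible if its Fourier transform $\hat\varphi$ is supported in $E\ge0$. Let $\mathcal D\subset\mathcal K$ be the smooth functions of compact support. We shall verify three properties.

**(i)** For $\xi\in D(N)$, $\|C\xi\|^2\le c\|\xi\|\,\|\xi\|_*+o(1)\|A\xi\|\,\|B\xi\|$.

**(ii)** There are linear maps $I:\mathcal D\to D(N)$ such that, with $r=(BI-IE)\chi$,
$$\|I\chi\|\to\|\chi\|,\qquad \|(AI-IA_\infty)\chi\|\to0,\qquad \|r\|+\|Ar\|\to0.$$
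These limits are uniform on families of $\chi$ with a common compact support and uniformly bounded derivatives.

**(iii)** Every sequence with $\|\xi\|_*$ bounded has a subsequence that converges to some $\varphi\in\mathcal K$. Convergence here means that $\|\xi-I\chi\|\to\|\varphi-\chi\|$ for all $\chi\in\mathcal D$.

*Suppose that (i)–(iii) hold and that $\epsilon/\omega\to m\in(0,\infty]$. If $m=\infty$, suppose also that $\langle B\rangle\le c\|A\psi\|$ for normalized $\psi$. Then, with both infima taken over admissible states,*
$$\inf_{\langle h\rangle\le\epsilon}\|A\psi\|\ \longrightarrow\ \inf_{\langle E\rangle\le m}\|A_\infty\varphi\|.\tag{4.4}$$

The proof has three steps.

*Propagation.* For $\xi\in D(N)$,
$$Ae^{-i\tau B}\xi=e^{-i\tau B}A\xi+\int_0^\tau e^{-i(\tau-\tau')B}Ce^{-i\tau'B}\xi\,d\tau'.\tag{4.5}$$
Suppose that $\|\xi\|_*$ is bounded. Since $\|\xi\|$ and $\|B\xi\|$ are conserved, (i) bounds the norm of the integrand by $c(1+\|Ae^{-i\tau'B}\xi\|)^{1/2}$. Hence
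$$\|Ae^{-i\tau B}\xi\|\le c(1+\tau^2).\tag{4.6}$$

Let $\chi_\tau(t)=\chi(t-\tau)$, let $r_\tau=(BI-IE)\chi_\tau$, and define $d_\tau=e^{-i\tau B}I\chi-I\chi_\tau$. Then $\partial_\tau d_\tau=-iBd_\tau-ir_\tau$ and $d_0=0$, so $\|d_\tau\|\to0$. By (ii) and (4.6), $\|d_\tau\|_*$ is bounded, so (i) gives $\|Cd_\tau\|\to0$. Finally,
$$Ad_\tau=\int_0^\tau e^{-i(\tau-\tau')B}\left(Cd_{\tau'}-iAr_{\tau'}\right)d\tau'.$$
Thus, uniformly for bounded $\tau$,
$$\|d_\tau\|+\|Ad_\tau\|\to0.\tag{4.7}$$

*Upper bound.* On the right of (4.4), it is enough to consider $\hat\varphi\in C_c^\infty(0,\infty)$ with $\langle E\rangle<m$. To see this, note that finiteness of $\|A_\infty\varphi\|$ puts $\hat\varphi$ in $H^1(\mathbb R)$. For the third form of $A_\infty$ it also puts $\hat\varphi$ in $H^2_{\rm loc}(\mathbb R)$, and the $H^1$ bound follows by pairing $A_\infty\varphi$ with a cut-off version of $\varphi$. We can therefore cut $\hat\varphi$ off at large $E$, shift it to the right and mollify it, with small changes in $A_\infty\varphi$ and $\langle E\rangle$. A small dilation then makes the energy constraint strict. Its effect on $A_\infty\varphi$ is small because the graph norm controls $\|t\varphi\|$ and, in the third case, $\|t^2\varphi\|$ and $\gamma\|E\varphi\|$ separately:
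$$\|(t^2+\gamma E)\varphi\|^2=\|t^2\varphi\|^2+\gamma^2\|E\varphi\|^2+2\gamma\int E|\hat\varphi'|^2dE.\tag{4.8}$$

For such a $\varphi$, choose $f\in C_c^\infty(0,\infty)$ equal to 1 on the support of $\hat\varphi$. Choose $\chi\in\mathcal D$ close to $\varphi$ in the Schwartz topology, so that $f(E)\chi$ is also close to $\varphi$. The vector
$$\psi=f(B)I\chi=\int\tilde f(\tau)\,e^{-i\tau B}I\chi\,d\tau$$
has strictly positive clock energy, and $\tilde f$ decreases rapidly. By (ii), (4.6), (4.7) and dominated convergence, $\|\psi\|$, $\langle B\rangle$ and $\|A\psi\|$ tend to the corresponding quantities for $f(E)\chi$. Normalizing $\psi$ proves the upper bound.

*Lower bound.* Let $\psi$ be admissible, with $\langle h\rangle\le\epsilon$ and $\|A\psi\|$ bounded. Then $\langle B\rangle$ is bounded. For $M>0$, put $\xi=iM(B+iM)^{-1}\psi$. We have
$$\|\xi-\psi\|^2\le\frac{\langle B\rangle}{2M},\qquad \|B\xi\|\le M.$$
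For each member of the sequence, (4.6) holds for $\psi$ with some finite constant. The Laplace representation of the resolvent therefore gives $\xi\in D(N)$.

The identity $(B+iM)A\xi=iMA\psi-iC\xi$ yields $\|A\xi\|\le\|A\psi\|+\|C\xi\|/M$. Together with (i), this bounds $\|\xi\|_*$ for each fixed $M$. Applying (iii) and a diagonal argument as $M\to\infty$, we obtain a subsequence along which $\psi$ converges to a normalized $\varphi$.

By (4.7), $\langle\psi,e^{-i\tau B}\psi\rangle\to\langle\varphi,e^{-i\tau E}\varphi\rangle$. The energy distributions thus converge weakly, so $\varphi$ is admissible and $\langle E\rangle\le m$. For every $\chi\in\mathcal D$,
$$|\langle A_\infty\chi,\varphi\rangle|=\lim|\langle I\chi,A\psi\rangle|\le\|\chi\|\liminf\|A\psi\|.$$
Hence $\|A_\infty\varphi\|\le\liminf\|A\psi\|$, which completes the proof of (4.4).

To check (iii), we shall use the following *envelope principle*. Suppose that $\varphi_+Z+\varphi_-\bar Z$ is bounded in $L^2$ of a fixed interval, that $|Z|=1$ and $Z^2\to0$ weakly, and that the derivatives $\varphi_\pm'$ are bounded in $L^2$. Then $\varphi_\pm$ converge uniformly along a subsequence. Indeed, they differ from constants by uniformly bounded functions. The constants are bounded because $Z$ and $\bar Z$ become orthogonal, so the Arzelà–Ascoli theorem applies.

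### C. Resolution away from the bounce

Let $n_0=\sigma V/v_0>\sigma$. The classical speed $|\dot n|$ is $q(n)=\sigma(1-\sigma^2/n^2)^{1/2}$. Write $q_0=q(n_0)$, and take $\omega=\epsilon$ and $\delta=q_0/\epsilon$. The small parameters are $a$ and
$$b=\frac{\epsilon n_0}{q_0^2}=\frac{\epsilon}{E_\phi\,(1-v_0^2/V^2)}.\tag{4.9}$$
We assume that $a,b\to0$. From $T=(n_0^2/\sigma^2-1)^{1/2}$, one finds
$$\frac{\delta}{n_0-\sigma}\le2a,\qquad \frac1\delta\le b,\qquad \frac1{q_0}\le ab,\qquad q'(n_0)=\frac{\sigma^4}{n_0^3q_0}\le a\epsilon.\tag{4.10}$$
Put $y=(n-n_0)/\delta$. On any window $|y|\le L$, the ratios $n/n_0$ and $q(n)/q_0$ tend uniformly to 1.

Dividing (4.3) by $q_0^2$ gives
$$\|C\xi\|^2\le[1+o(1)]\|\xi\|^2+b|\langle B\rangle|+ab\|A\xi\|\,\|B\xi\|+2a|\langle A\rangle|,$$
which proves (i).

For (ii), define $k(n)\in(0,\pi)$ by $\sin[k(n)/2]=\sigma/n$. Let $Z(n)$ be a sequence of unit modulus with $Z(n+1)=e^{ik(n_+)}Z(n)$. We have $ne^{\pm ik(n)}=n-2\sigma^2/n\pm2iq(n)$, so on a window
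$$hZ=Z\left[\frac{\sigma^2}{4n(n^2-\frac14)}-\frac i2\big(q(n_+)-q(n_-)\big)\right]=O(a\epsilon).\tag{4.11}$$
For $g\in C_c^\infty(\mathbb R)$, Taylor's theorem then gives
$$h[Zg(y)]=g\,hZ-\frac{Zg'}{4\delta}\big[2iq(n_+)+2iq(n_-)+O(1)\big]+O\!\left(\frac{n_0}{\delta^2}\right)=\epsilon Z\,[-ig'+o(1)].\tag{4.12}$$

Next, write
$$Z(n)^2=\frac{Z(n+1)^2-Z(n)^2}{e^{2ik(n_+)}-1}.$$
On a window, $(e^{2ik}-1)^{-1}=-\frac12(1+i\cot k)$ has size $O(n_0/q_0)=O(b\delta)$. Its total variation is of the same order, since $k$ is monotonic. Summation by parts shows that partial sums of $Z^2$ are $O(b\delta)$, so $Z^2\to0$ weakly as a function of $y$.

We now take two copies of $L^2(\mathbb R)$, one for each direction of evolution, and set
$$(I\chi)(n)=\delta^{-1/2}\left[Z(n)\chi_+(y)+\bar Z(n)\chi_-(-y)\right],\qquad A_\infty={\rm diag}(t,-t).$$
Then $AI=IA_\infty$ exactly, and $\|I\chi\|\to\|\chi\|$. By (4.12) and its complex conjugate, $r$ is $o(\delta^{-1/2})$ and is supported in a window. This proves (ii).

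For (iii), define the Wronskians
$$\begin{aligned}w_+(n)&=\frac{n_+}{4iq_0}\left[\bar Z(n)\xi(n+1)-\bar Z(n+1)\xi(n)\right],\\ w_-(n)&=-\frac{n_+}{4iq_0}\left[Z(n)\xi(n+1)-Z(n+1)\xi(n)\right].\end{aligned}$$
They satisfy
$$\xi=\frac{q_0}{q(n_+)}\left(w_+Z+w_-\bar Z\right),\qquad w_+(n)-w_+(n-1)=\frac{i}{q_0}\left(\bar Z\,h\xi-\xi\,h\bar Z\right)(n),\tag{4.13}$$
with an analogous equation for $w_-$. By (4.11), the increments of $w_\pm$ have $\ell^2$ norm $O(1/\delta)$ on a window. The linear interpolations of $\delta^{1/2}w_\pm$ therefore have $y$-derivatives bounded in $L^2$.

The envelope principle gives convergence on every window, along a subsequence. The probability outside $|y|\le L$ is at most $\|A\xi\|^2/L^2$. This proves (iii).

By (2.4), the right side of (4.4) is $\kappa$ when $m=1$. We restore units to state the result.

*As $a\to0$ and $b\to0$, with $b$ given by (4.9),*
$$R(V,\epsilon)=[\kappa+o(1)]\,\frac{\hbar|\dot V|}{\epsilon},\qquad |\dot V|=\frac{v_0}{\tau_{\rm P}}\left(1-\frac{v_0^2}{V^2}\right)^{1/2}.\tag{4.14}$$

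This includes volumes at which the density is Planckian. The infimum also includes superpositions of expansion and contraction, which in the loop theory bring no advantage.

### D. Resolution at the bounce

Now take $n_0=\sigma\to\infty$ and $\delta=\sigma/\omega^2$, with one of the following choices:

| Scale | $A_\infty$ |
|---|---|
| $\omega=1$ | $\sqrt{1+t^2}-1$ |
| $1\ll\omega\ll\sigma^{1/3}$ | $t^2/2$ |
| $\omega=\sigma^{1/3}$ | $(t^2+E)/2$ |

In each case, (4.3) becomes
$$\|C\xi\|^2\le\frac{\omega^2}{16\sigma^2}\|\xi\|^2+\frac{\omega^3}\sigma|\langle B\rangle|+\frac\omega\sigma\|A\xi\|\,\|B\xi\|+2|\langle A\rangle|,$$
which proves (i).

Extend sequences by zero to $\mathbb Z$, and let $\Pi$ be the projection onto $n\ge1$. The Fourier series $\sum\xi(n)e^{ink}$ turns $N$ into $-i\partial_k$ and $K$ into $\sin(k/2)\,N\sin(k/2)$. Put
$$u=-\cot(k/2),\qquad w=\sqrt{1+u^2}=\frac1{\sin(k/2)},\qquad P=-i\partial_u.$$
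Under the resulting unitary identification of $\ell^2(\mathbb Z)$ with $L^2(\mathbb R,du)$,
$$N=\tfrac12wPw,\qquad K=\tfrac12P.\tag{4.15}$$

Let $Z=\exp(2i\sigma\,{\rm arsinh}\,u)$ and $t=\omega u$. Define unitary maps by $J\chi=Z\,\omega^{1/2}\chi(\omega u)$ and $\bar J\chi=\bar Z\,\omega^{1/2}\chi(\omega u)$. Then
$$NJ=J\left(\sigma w+\tfrac12\omega\,wEw\right),\qquad KJ=J\left(\sigma/w+\tfrac12\omega E\right).\tag{4.16}$$

The $n$th Fourier coefficient of $J\chi$ is an integral whose phase has $u$-derivative $2\sigma/w-2n/w^2$. For $n\le0$, one integration by parts bounds it by $c\,\omega^{1/2}/(\sigma+|n|)$. The same bound holds for $\bar J\chi$ when $n\ge1$. Hence, for $\chi\in\mathcal D$,
$$\|(1-\Pi)J\chi\|\to0,\qquad \|\Pi\bar J\chi\|\to0.\tag{4.17}$$

For (ii), put $\beta=\omega/2\sigma\to0$ and define
$$I\chi=\Pi NJ\frac{\chi}{\sigma w}=\Pi J\left(\chi+\beta wE\chi\right).$$
The factor $N$ makes the sequence vanish at $n=0$ before projection, and it cancels the $1/N$ in $h$. Using (4.16), we obtain exactly
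$$r=\beta\,\Pi J\left(\tfrac12EwE\chi-wE^2\chi\right),\qquad A\Pi J=\Pi J\left[\omega^2(w-1)+\frac{\omega^3}{2\sigma}wEw\right].\tag{4.18}$$
The coefficients of the last operator converge, with their derivatives, to those of $A_\infty$, uniformly on bounded intervals of $t$. Together with (4.17), this proves (ii).

For (iii), let $\|\xi\|_*$ be bounded. Define
$$\eta(n)=\xi(n)/n\quad(n\ge1),\qquad \eta(0)=-\xi(1)/8\sigma^2,\qquad \eta(n)=0\quad(n<0).$$
On all of $\mathbb Z$, we then have $N\eta=\xi$ and $K\xi=h\xi+\sigma^2\eta$. By (4.15), the functions $\Phi_\pm=\frac12(\xi\pm\sigma w\eta)$ obey the exact first-order equations
$$\left(P\mp\frac{2\sigma}w\right)\Phi_\pm=h\xi.\tag{4.19}$$
Locally in $t$, therefore, $\xi=J\varphi_++\bar J\varphi_-$, with $\|\varphi_\pm'\|=\|B\xi\|$.

The phase of $Z$ has $t$-derivative $2\sigma/\omega w\to\infty$, so the envelope principle applies. Since $\xi=\Pi\xi$, (4.17) gives $\langle\bar J\chi,\xi\rangle\to0$, and the limit of $\varphi_-$ must vanish. Thus $J^{-1}\xi$ converges in $L^2_{\rm loc}$ along a subsequence.

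It remains to show that no probability escapes to large $|t|$. For $M\ge1$, let $0\le g\le1$ be smooth, equal to 0 for $|t|\le M$ and to 1 for $|t|\ge2M$. It can be chosen so that $|\partial_kg|\le c(\omega+M)$.

Pair the equation $K\xi=h\xi+\sigma^2\eta$ with $Ng^2\xi$. We have $\|N\xi\|\le c\sigma$, and $K-w^{-2}N$ is bounded, so
$$\sigma^2\|g\xi\|^2=\|gw^{-1}N\xi\|^2+O\big(\sigma(\omega+M)\big).$$
On the support of $g$, $w^2\ge1+M^2/\omega^2$. Moreover, $\|gN\xi\|\le\sigma(\|g\xi\|+c\,\omega^{-2})$. Combining these estimates gives
$$\|g\xi\|^2\le\frac c{M^2}+\frac{c\,(\omega^2+M^2)(\omega+M)}{M^2\sigma}.\tag{4.20}$$
Since $\omega^3\le\sigma$, the upper limit along the sequence is at most $c/M^2$. This proves (iii).

Finally, when $\omega=\sigma^{1/3}$, (4.2) gives $\langle B\rangle\le2\|A\psi\|$ for normalized $\psi$. We may therefore also use (4.4) with $m=\infty$.

### E. Viability of the test clock

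We apply (4.4) to the three choices of $\omega$, taking $\omega=\epsilon$ in the second, and restore units. The infima below are over admissible $\varphi\in L^2(\mathbb R)$.

*Let $\sigma\to\infty$. If $\epsilon/\epsilon_{\rm P}\to m\in(0,\infty)$, then*
$$\frac{R(v_0,\epsilon)}{v_0}\to r_{\rm P}(m):=\inf_{\langle E\rangle\le m}\big\|(\sqrt{1+t^2}-1)\varphi\big\|.\tag{4.21}$$
*If $\epsilon_{\rm P}\ll\epsilon\ll\sigma^{1/3}\epsilon_{\rm P}$, then*
$$\frac{R(v_0,\epsilon)}{v_0}=[\kappa_2+o(1)]\left(\frac{\epsilon_{\rm P}}\epsilon\right)^2,\qquad \kappa_2:=\tfrac12\inf_{\langle E\rangle\le1}\|t^2\varphi\|.\tag{4.22}$$
*If $\epsilon/(\sigma^{1/3}\epsilon_{\rm P})\to m\in(0,\infty]$, then*
$$\frac{R(v_0,\epsilon)}{v_0}=[r(m)+o(1)]\,\sigma^{-2/3},\qquad r(m):=\tfrac12\inf_{\langle E\rangle\le m}\|(t^2+E)\varphi\|.\tag{4.23}$$

The function $r_{\rm P}$ is strictly positive. A minimizing sequence has $\|t\varphi\|$ and $\langle E\rangle$ bounded, so it has a convergent subsequence, and $\sqrt{1+t^2}-1$ annihilates no normalized state. Also $r_{\rm P}(m)\le\kappa_2/m^2$. Since $R$ is non-increasing in $\epsilon$, *the relative error at the bounce tends to zero if and only if $\epsilon/\epsilon_{\rm P}\to\infty$.* This proves, for all admissible states, the threshold that Lawrie inferred from Gaussian ones.

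The constants can be bracketed by hand. For $\kappa_2$, combine $\|t^2\varphi\|\ge\|t\varphi\|^2$ with (2.4). For $\kappa_3:=r(\infty)$, use $\|(t^2+E)\varphi\|\ge\langle t^2+E\rangle\ge z_1$.

Upper bounds follow from the trial function $\hat\varphi\propto E^2e^{-E^2/2\ell^2}$ on $E\ge0$, for which
$$\|t^2\varphi\|^2=\frac{19}{4\ell^4},\qquad \langle E\rangle=\frac{8\ell}{3\sqrt\pi},\qquad \langle E^2\rangle=\frac{5\ell^2}2,\qquad \int E|\hat\varphi'|^2dE=\frac8{3\sqrt\pi\,\ell}.$$
Taking $\langle E\rangle=1$ for $\kappa_2$, and $\ell=1.3$ in (4.8) for $\kappa_3$, we find
$$0.94<\kappa_2<2.47,\qquad 1.16<\kappa_3<1.44.\tag{4.24}$$

Because $\langle E\rangle\le\|(t^2+E)\varphi\|$, the constraint in (4.23) is inactive once $m>2\kappa_3$. In particular, $r(m)=\kappa_3$ for all $m\ge3$. *Whatever the mean energy of the clock, every admissible state satisfies*
$$\frac{\|(\hat V(\tau)-v_0)\psi\|}{v_0}\ \ge\ [\kappa_3+o(1)]\,\sigma^{-2/3}\qquad\text{for all }\tau,\tag{4.25}$$
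*and the constant is optimal.*

The two terms of $t^2+E$ show why there is a floor. The first is the blurring caused by an uncertain origin of time. The second is the increase of the bounce volume caused by the clock's own energy. By (4.2), this increase makes the relative error at least $\langle h\rangle/2\sigma\epsilon_{\rm P}$. The best clock thus has an energy of order
$$\sigma^{1/3}\epsilon_{\rm P}=(\epsilon_{\rm P}^2E_\phi)^{1/3},$$
where $E_\phi=\sigma\epsilon_{\rm P}$ is evaluated at the bounce. This is a fraction $\sigma^{-2/3}$ of $E_\phi$, so the best clock is still a test clock.

In the example of section III C, a clock of $10^{17}\,{\rm J}$ can at best reproduce the bounce volume to a few parts in $10^{14}$. The floor is about $5\times10^{-82}$, and it is reached with a clock energy of order $10^{51}\,{\rm J}$.

## V. DISCUSSION

The viability of a test clock was established in [5] by example, and in the loop theory only within a formal approximation. We have replaced those examples by lower bounds valid for all admissible states, together with states that attain the bounds asymptotically. The powers $\epsilon^{-1}$ and $\epsilon^{-2}$ in (4.14) and (4.22) are those suggested by Lawrie's loop estimates. What is added is their proof and their optimal coefficients, the improvement from $a^{1/2}$ to $a$ in the conventional scheme, and the floor (4.25). His leading-order calculation contains no such floor, and would allow indefinite improvement with increasing clock energy.

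The Airy constants are not new. Brunetti and Fredenhagen [8] obtained $\kappa$ for covariant time observables, and Airy constants also govern optimal phase estimation [9]. Our results identify when the cosmological volume inherits this limit, and what replaces it when the volume is stationary. The argument of section IV B follows the usual pattern of variational convergence [12]. The coordinate ${\rm arsinh}\,u$ and the plane waves in it come from the solvable loop model of Ashtekar, Corichi and Singh [13].

Volume fluctuations at the bounce have been studied for Gaussian and related families of states, with the scalar field as internal time [14]. Piazza and Vareilles [7] develop proper time as a test field, using semiclassical wave packets. Neither treatment optimizes over all states subject to a bound on the clock's energy. A competition between the accuracy of a clock and its gravitational field is a familiar idea, going back to the combination of the Salecker–Wigner argument with gravity [15,16]. A recent bound for a clock gravitating with a probe is given in [17]. Equation (4.25) is a sharp instance of that competition within a quantized geometry.

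The scope of the results is limited in several ways. They are asymptotic, and the lower bounds come without a rate of convergence. The constants $\kappa_2$ and $\kappa_3$ are characterized exactly, but their numerical values are only bracketed. The optimization refers to one value of $\tau$ at a time, although (3.9) controls the optimal conventional state over an interval. The floor measures departure from the bounce volume of the universe without a clock, so it includes bias as well as dispersion. Finally, the model is homogeneous and $p_\phi$ is fixed. The problem raised in [5] of a truly localized observer in an inhomogeneous spacetime is not addressed here.
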